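\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A sum rule for gluino penguins with arbitrary squark mixing\\
and the charmless decays of the $b$ quark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gluino mediated charmless decays of the $b$ quark are studied in the minimal
supersymmetric standard model with an arbitrary down squark mass matrix. At one
loop, and to all orders in mass insertions, the gluon dipole coefficient $C_8$
is tied to the photon dipole coefficient $C_7$ by a sum rule with a bounded
remainder. If no down squark is lighter than the gluino,
$|C_8-\frac{33}{8}C_7|$ is at most one eighth of the limit on $|C_8|$ that the
strength of left--right mixing alone would give. An explicit mass matrix
reaches 87\% of this remainder, and a corresponding sum rule holds for lighter
squarks. The origin of the result is a sharp inequality for the variation of an
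effective mass insertion with loop momentum. For masses above 2.2~TeV,
left--right mixing up to $50\,m_bm_{\tilde g}$ and no cancellation against other
new particles, $b\to s\gamma$ gives
$-0.11\lesssim{\rm Re}\,C_8(m_b)\lesssim0.10$ for every flavour structure. The
gluino electric form factor is then below 1\% of that of the standard model.
\end{abstract}
\maketitle

\section{Introduction}

In the minimal supersymmetric standard model (MSSM) the quark--squark--gluino
vertex changes flavour with the strength of the strong interaction, and the
chirality flip needed for a dipole transition can be supplied by the gluino mass
\cite{Bert}. Gluino penguins are therefore a natural source of departures from
the standard model (SM) in the charmless decays $b\to qq'\bar q'$.

Abel, Cottingham and Whittingham \cite{ACW} studied these decays by scanning the
four parameters of the constrained MSSM. They found that the magnetic form
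factor is the largest gluino amplitude and that, at large $\tan\beta$, the gluino
penguin taken alone gives nearly 10\% of the SM penguin rate. Their conclusions
rest on universal boundary conditions, and the largest effects needed a gluino
of about 360~GeV. Typical limits from the LHC are now near 2.2~TeV \cite{PDG},
but with general squark mixing the gluon dipole can still exceed its SM value.

The size of this dipole is again of interest. The deficit in
$B_s\to K^{*0}\bar K^{*0}$ relative to $B_d\to K^{*0}\bar K^{*0}$ \cite{Alg}
could be explained by a new $b\to s$ contribution $C_8\approx-0.32$, which the
direct limit on $b\to sg$ allows \cite{Liz}. Inclusive charmless rates for a
general effective Lagrangian have recently been obtained at next-to-leading
order \cite{Mei}.

The usual way to limit the gluino contribution to $b\to sg$ is through
$b\to s\gamma$. With one mass insertion and a common squark mass the two
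amplitudes are proportional. This correlation was used by Kagan \cite{Kagan}, by
Ciuchini, Gabrielli and Giudice \cite{CGG} and by He, Leou and Shi \cite{He}; see
also \cite{GGMS}. It does not hold for a general mass matrix. Different
insertions come with different loop functions and can cancel in $b\to s\gamma$
\cite{BGH,Everett}, and such a cancellation need not extend to $b\to sg$. General
matrices have been treated numerically \cite{BGHW,BGH}, or order by order with
the flavour expansion theorem of Dedes {\it et al.} \cite{Dedes}. We know of no
earlier limit on how far the correlation can fail.

In this paper we derive such a limit for every Hermitian $6\times6$ down squark
mass matrix. It depends only on the gluino mass, a lower bound on the squark
masses and the norm of the left--right block. The general result is
Eq.~(\ref{rule}), and its simplest case is Eq.~(\ref{main}). We show that the
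remainder in that case cannot be reduced by more than 13\%. We also bound the
electric and box amplitudes, so that the prominence of the magnetic form factor
seen in \cite{ACW} is explained without a scan. We write the formulae for
$b\to s$. Those for $b\to d$ follow by changing the flavour label.

With $q$ the gluon momentum, the $b\to sg$ vertex is
$(ig_s/4\pi^2)\,\bar u_sT^aV_\mu u_b$, where
\begin{equation}
V_\mu=(q^2\gamma_\mu-q_\mu\gamma\!\cdot\!q)(F_1^LP_L+F_1^RP_R)
+i\sigma_{\mu\nu}q^\nu(F_2^LP_L+F_2^RP_R).
\end{equation}
We define dimensionless electric and magnetic form factors by
$F_1=G_F\lambda_tf_1/\sqrt2$ and $F_2=G_F\lambda_tm_bf_2/\sqrt2$, with
$\lambda_t=V_{ts}^*V_{tb}$. For massless final quarks the lowest order penguin
rate of \cite{ACW} is a fixed constant times
\begin{equation}
\|f\|^2=\int_{\hat s_0}^1\!d\hat s\,(1-\hat s)^2\Big[(1+2\hat s)|f_1^L|^2
-6\,{\rm Re}(f_1^Lf_2^{R*})+\Big(1+\frac2{\hat s}\Big)|f_2^R|^2
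+(L\leftrightarrow R)\Big],
\label{norm}
\end{equation}
where $\hat s=q^2/m_b^2$ and $\hat s_0$ is a cut. Since
$(1+2\hat s)(1+2/\hat s)\ge9$, the integrand is non-negative and $\|f\|$ obeys
the triangle inequality.

\section{The gluon penguin in the Standard Model}

The SM fixes our normalisation and the scale against which gluino effects are
measured. The dipole part of the effective Hamiltonian is
\begin{equation}
{\cal H}=-\frac{4G_F}{\sqrt2}\lambda_t\frac{m_b}{16\pi^2}\,
\bar s_L\sigma^{\mu\nu}\big(eC_7F_{\mu\nu}+g_sC_8T^aG^a_{\mu\nu}\big)b_R ,
\end{equation}
together with terms $C_{7,8}'$ of opposite chirality. We use the convention in
which $C_7$ and $C_8$ are both negative in the SM \cite{BBL}. Then
$|f_2^R|=2|C_8|$ and $|f_2^L|=2|C_8'|$, and in the SM $|f_2^R|\approx0.3$ at the
scale $m_b$.

The SM electric form factor comes mainly from the charm loop \cite{GH,ACW},
\begin{equation}
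|f_1^L|\simeq\Big|4\int_0^1\!dt\;t(1-t)
\ln\frac{m_c^2-t(1-t)q^2-i0}{M_W^2}\Big| ,
\end{equation}
and is of order 5. For constant form factors the three terms in (\ref{norm})
carry the weights
\begin{equation}
I_1=\tfrac12-\hat s_0+\hat s_0^3-\tfrac12\hat s_0^4,\quad
I_{12}=\tfrac13(1-\hat s_0)^3,\quad
I_2=-2\ln\hat s_0-\tfrac83+3\hat s_0-\tfrac13\hat s_0^3 .
\end{equation}
For the cut $q^2\ge1$~GeV$^2$ of \cite{ACW} and $m_b=4.8$~GeV these are $0.457$,
$0.292$ and $3.74$. Taking $|f_1^L|=5$, $|f_2^R|=0.3$ and destructive
interference gives
\begin{equation}
\|f_{\rm SM}\|\approx3.0 .
\label{SM}
\end{equation}
This is only an estimate, and none of the inequalities below depends on it. From
now on $C_{7,8}$ and $f_{1,2}$ denote the gluino contributions.

\section{The gluino penguin for arbitrary squark mixing}

We take $m_{\tilde g}$ real and positive and put
$X=M^2_{\tilde d}/m^2_{\tilde g}$, in the basis in which the down quark masses
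are diagonal. We choose a number $x_0$ such that
\begin{equation}
0<x_0\le1,\qquad X\ge x_0 .
\end{equation}
Thus $x_0=1$ is allowed if no down squark is lighter than the gluino. Let $P$
project on the three left-handed squarks, and let $y=\|PX(1-P)\|$ be the largest
singular value of the left--right block. Its strength is measured by
\begin{equation}
\xi=\frac{m_{\tilde g}}{m_b}\,y=\frac{\|(M^2_{\tilde d})_{LR}\|}{m_bm_{\tilde g}},
\qquad \bar\xi=\xi+\frac12\Big(1+\frac{m_s}{m_b}\Big).
\end{equation}
If the trilinear terms are proportional to the Yukawa couplings, then at tree
level $\xi=|A_b-\mu\tan\beta|/m_{\tilde g}$. We do not assume this form, and we
place no other restriction on $X$.

We start from the known one-loop form factors, at leading order in the external
momenta \cite{Bert,ACW,BGHW}. A sum over squark eigenstates of two mixing
elements times a loop function is a matrix element of that function of $X$. With
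$\Delta=1-t+tx$, the five functions $A,\dots,E$ of \cite{ACW} are
\begin{equation}
\{A,B,C,D,E\}(x)=\int_0^1\frac{dt}{\Delta}
\Big\{\frac{2-3t}6,\ \frac{t^3}3,\ -\frac{t(1-t)}2,\ -t^2(1-t),\ -(1-t)\Big\}.
\end{equation}
For the gluon they occur in the combinations $3A+\frac43B=k$,
$3C-\frac43D=-n_8$ and $3E-\frac{16}3C=-2h_8$. For the photon the adjoint
Casimir 3 is replaced by zero and the fundamental Casimir $\frac43$ by
$-\frac49$. This gives
\begin{equation}
h_i(x)=\int_0^1\frac{dt}{\Delta}(1-t)\,p_i(t),\qquad
n_i(x)=\int_0^1\frac{dt}{\Delta}\,t(1-t)\,p_i(t),
\end{equation}
\begin{equation}
p_7=\tfrac49\,t,\qquad p_8=\tfrac32(1-t)+\tfrac16\,t .
\end{equation}
At the matching scale the dipole coefficients are
\begin{equation}
C_i={\cal N}\Big[\frac{m_{\tilde g}}{m_b}\,h_i(X)_{s_Lb_R}
+\frac12\,n_i(X)_{s_Lb_L}+\frac{m_s}{2m_b}\,n_i(X)_{s_Rb_R}\Big],
\qquad i=7,8,
\label{Ci}
\end{equation}
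where the common factor ${\cal N}$ has modulus
\begin{equation}
N=\frac{\sqrt2\,\pi\alpha_s}{G_F|\lambda_t|m_{\tilde g}^2}.
\end{equation}
The sign of the first term in (\ref{Ci}) depends on a phase convention for the
right-handed squarks, which affects neither the spectrum nor $y$. The $C_i'$
follow from $L\leftrightarrow R$, and every bound below holds for them too.

The electric form factor is easily bounded. It satisfies
$|f_1^L|=N|k(X)_{s_Lb_L}|$, and similarly for $R$, with
\begin{equation}
k(x)=\int_0^1\frac{dt}{\Delta}\,p_1(t),\qquad p_1=1-\tfrac32t+\tfrac49t^3 .
\end{equation}
The polynomial $p_1$ decreases on $[0,1]$ and changes sign once, at $t=t_*$ say.
For $x\ge1$ the factor $1/\Delta$ is non-increasing in $t$. If $\Delta_*$ is the
value of $\Delta$ at $t_*$, it follows that
\begin{equation}
k(x)\ge\frac{13}{36\Delta_*},\qquad
k(1)-k(x)=(x-1)\int_0^1\frac{dt}{\Delta}\,tp_1\ge\frac{4(x-1)}{45\Delta_*}.
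\end{equation}
Hence $0<k(x)\le k(1)=13/36$. An off-diagonal element of a Hermitian matrix is at
most half the length of any interval containing its eigenvalues, as is seen by
subtracting the midpoint. Therefore
\begin{equation}
|f_1^{L,R}|\le\tfrac{13}{72}\,N\qquad(x_0=1).
\label{elec}
\end{equation}
This limit is approached when $\tilde s$ and $\tilde b$ mix maximally, with one
eigenvalue of $X$ equal to 1 and the other very large.

For the magnetic form factors we put $w=(1-t)/t$, so that $\Delta=t(w+x)$. The
variable $w$ plays the part of a Euclidean loop momentum squared. Define
\begin{equation}
\tau=\frac{x_0}{w+x_0}\in(0,1),\qquad a(X)=\frac{w+x_0}{w+X},\qquad Z=[P,X].
\end{equation}
Then $0<a(X)\le1$. The matrix $Z$ contains only the left--right block of $X$ and
minus its adjoint, so $\|Z\|=y$. Let $u$ and $v$ be the unit vectors of
$\tilde s_L$ and $\tilde b_R$, and let $R=(w+X)^{-1}$. Since
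$u^\dagger P=u^\dagger$ and $Pv=0$,
\begin{equation}
u^\dagger Rv=u^\dagger[P,R]v=-u^\dagger RZRv=-\frac{\delta(\tau)}{(w+x_0)^2},
\qquad \delta(\tau)\equiv u^\dagger a(X)\,Z\,a(X)\,v .
\end{equation}
No expansion has been made. The function $\delta$ is an effective mass insertion
which depends on the loop momentum. It obeys $|\delta|\le y$ and tends to the
ordinary insertion $X_{s_Lb_R}$ as $w\to\infty$.

We now change variable from $t$ to $\tau$. With $\Omega=x_0+(1-x_0)\tau$ one has
$t=\tau/\Omega$, $1-t=x_0(1-\tau)/\Omega$, $dt=x_0\,d\tau/\Omega^2$ and
$t(w+x_0)=x_0/\Omega$. Using also $t(w+1)=1$, we find
\begin{equation}
h_i(X)_{s_Lb_R}=-\int_0^1\!d\tau\,W_i\,\delta,\qquad
n_i(x)=\int_0^1\!d\tau\,W_i\,a(x)\,a(1),
\label{avg}
\end{equation}
with the non-negative weights
\begin{equation}
W_7=\frac49\,\frac{\tau^2(1-\tau)}{\Omega^3},\qquad
W_8=\frac32\,x_0\frac{\tau(1-\tau)^2}{\Omega^3}+\frac38\,W_7 .
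\label{W}
\end{equation}
An immediate consequence is $|C_8|\le N\bar\xi\int_0^1W_8\,d\tau$, or
\begin{equation}
|C_8|\le\tfrac5{36}\,N\bar\xi\qquad(x_0=1).
\label{ceil}
\end{equation}
The coefficient of $\xi$ here is that of a single insertion between squarks
degenerate with the gluino, so it cannot be lowered.

\section{A sum rule for the magnetic form factors}

By (\ref{avg}) the photon and the gluon average the same function $\delta$, with
different weights. A large $C_8$ with a small $C_7$ would require $\delta$ to vary
rapidly with $\ln\tau$. We first show that it cannot.

Let $X$ and $X'$ be Hermitian matrices with $X,X'\ge x_0$, let $u$ and $v$ be unit
vectors, and let $Z$ be any matrix with $\|Z\|\le y$. Put
$\delta=u^\dagger a(X)Za(X')v$ and ${\cal D}=-\tau\,d/d\tau=(w+x_0)\,d/dw$. Then
for all $\tau$
\begin{equation}
|{\cal D}\delta-\epsilon\,\delta|\le\kappa_\epsilon\,y\quad
\mbox{for }\epsilon=0,\ \tfrac15,\qquad
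\kappa_0=\varphi^{-5/2},\quad\kappa_{1/5}=\tfrac14,
\label{bern}
\end{equation}
where $\varphi=(1+\sqrt5)/2$, so that $\kappa_0\approx0.3003$.

The proof uses a factorisation estimate which, like the commutator identity
above, is a standard tool for operator Lipschitz functions \cite{AP}. Write
$z=1-a$ and $c=a\,(z-\epsilon/2)$. Because ${\cal D}a=az$,
\begin{equation}
{\cal D}\delta-\epsilon\delta=u^\dagger\big[c(X)Za(X')+a(X)Zc(X')\big]v .
\label{der}
\end{equation}
Suppressing the arguments $X$ and $X'$, the Cauchy--Schwarz inequality gives, for
any $\lambda>0$,
\begin{align}
|{\cal D}\delta-\epsilon\delta|
&\le y\,\big(\|cu\|\,\|av\|+\|au\|\,\|cv\|\big)\nonumber\\
&\le y\,\big(\lambda\|au\|^2+\lambda^{-1}\|cu\|^2\big)^{1/2}
\big(\lambda\|av\|^2+\lambda^{-1}\|cv\|^2\big)^{1/2}\nonumber\\
&\le y\max_{0\le z\le1}(1-z)^2\big[\lambda+\lambda^{-1}(z-\epsilon/2)^2\big].
\label{CS}
\end{align}
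In the last step we used the fact that $a$ and $c$ are functions of the same
Hermitian matrix. We choose $\lambda=\frac15$ for $\epsilon=\frac15$ and
$\lambda=\kappa_0$ for $\epsilon=0$. The identities
\begin{align}
\tfrac14-(1-z)^2\big[\tfrac15+5(z-\tfrac1{10})^2\big]
&=5z\,(z-\tfrac12)^2(\tfrac65-z),\\
\kappa_0-(1-z)^2\big[\kappa_0+z^2/\kappa_0\big]
&=z\,(z-\varphi^{-2})^2(2\varphi^{-1}-z)/\kappa_0
\end{align}
have non-negative right-hand sides on $[0,1]$, which proves (\ref{bern}).

Both constants are the best possible. Fix $\tau$ and take $X=X'$ diagonal and
$2\times2$, with eigenvalues for which $z=0$ and $z=z_1$. Take
$u=v=(\sqrt{1-p},\sqrt p)$ and $Z=yO$, where
\begin{equation}
O=\begin{pmatrix}-\cos\theta&\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\label{O}
\end{equation}
Then (\ref{der}) equals
\begin{equation}
y\cos\theta\,\big[\epsilon(1-p)+p(1-z_1)^2(2z_1-\epsilon)\big]
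+2y\sin\theta\,\sqrt{p(1-p)}\,(1-z_1)(z_1-\epsilon).
\end{equation}
For $\epsilon=\frac15$ this is $y/4$ at $z_1=p=\frac12$, $\tan\theta=\frac34$. For
$\epsilon=0$ it is $\kappa_0y$ at $z_1=\varphi^{-2}$, $p=\varphi/2$,
$\tan\theta=\varphi^{-1/2}$.

We can now state the sum rule. For $\epsilon=0$ or $\frac15$ define
\begin{equation}
r=\frac{\int_0^1W_8\,\tau^{-\epsilon}d\tau}{\int_0^1W_7\,\tau^{-\epsilon}d\tau},
\qquad W=W_8-rW_7,\qquad
\chi=\kappa_\epsilon\int_0^1W\,\frac{\tau^{-\epsilon}-1}{\epsilon}\,d\tau ,
\label{rchi}
\end{equation}
where the last fraction means $-\ln\tau$ if $\epsilon=0$. These numbers depend
only on $x_0$ and $\epsilon$. For every squark mass matrix with $X\ge x_0$,
\begin{equation}
|C_8-r\,C_7|\le\chi\,N\bar\xi .
\label{rule}
\end{equation}

To prove this, note from (\ref{W}) that $W$ is $\tau(1-\tau)/\Omega^3$ times a
linear function of $\tau$ which is positive at $\tau=0$. By the choice of $r$ the
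integral of $W\tau^{-\epsilon}$ vanishes. So $W$ changes sign exactly once, from
positive to negative, and
\begin{equation}
S(\tau)=\int_0^\tau W(\tau')\,\tau'^{-\epsilon}\,d\tau'
\end{equation}
is non-negative and vanishes at both ends of $[0,1]$. For any $\delta$ of the
form allowed in (\ref{bern}), an integration by parts gives
\begin{equation}
\int_0^1W\delta\,d\tau=-\int_0^1S\,\frac{d}{d\tau}(\tau^\epsilon\delta)\,d\tau
=\int_0^1S\,\tau^{\epsilon-1}({\cal D}\delta-\epsilon\delta)\,d\tau .
\end{equation}
There is no boundary term because $\delta$ is bounded. Applying (\ref{bern}) and
integrating by parts once more,
\begin{equation}
\Big|\int_0^1W\delta\,d\tau\Big|\le\kappa_\epsilon\,y\int_0^1S\,\tau^{\epsilon-1}d\tau
=\chi\,y .
\label{key}
\end{equation}
By (\ref{avg}) this bounds $(h_8-rh_7)(X)_{s_Lb_R}$ by $\chi y$. The product
$a(x)a(1)$ is also of the allowed form, with $1\times1$ matrices and $Z=1$, since
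$x\ge x_0$ and $1\ge x_0$. Hence $|n_8(x)-rn_7(x)|\le\chi$ on the spectrum of $X$,
and every element of $(n_8-rn_7)(X)$ is bounded by $\chi$. Inserting these bounds
in (\ref{Ci}) gives (\ref{rule}).

For $x_0=1$ we have $\Omega=1$ and the integrals (\ref{rchi}) are elementary:
\begin{equation}
r=\frac38+\frac{27}{4(2-\epsilon)},\qquad \chi=\frac{\kappa_\epsilon}{8(2-\epsilon)} .
\end{equation}
The choice $\epsilon=\frac15$ gives our principal result,
\begin{equation}
\Big|C_8-\frac{33}8\,C_7\Big|\le\frac5{288}\,N\bar\xi\qquad(x_0=1).
\label{main}
\end{equation}
The remainder is exactly one eighth of (\ref{ceil}). The choice $\epsilon=0$ gives
$r=15/4$, the ratio familiar from a single insertion at equal masses
\cite{GGMS}, with $\chi=\kappa_0/16$. If the eigenvalues of $X$ all approach 1,
then $z\le z_{\max}\ll1$. The choice $\lambda=z_{\max}$ in (\ref{CS}) then replaces
$\kappa_0$ by $2z_{\max}$, and the proportionality of the single insertion
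approximation is recovered.

As an example with lighter squarks take $x_0=\frac12$ and $\epsilon=0$. Then
$W=6\tau(1-\tau)(1-\tau-\gamma\tau)/(1+\tau)^3$, and
\begin{align}
\gamma&=\frac{14-20\ln2}{16\ln2-11},\qquad
r=\frac38+\frac{27}{16}\gamma\approx2.935,\nonumber\\
\chi&=6\kappa_0\Big[6\ln2-\frac{5\pi^2}{12}
-\gamma\Big(\frac{\pi^2}3-4\ln2-\frac12\Big)\Big]<0.0367 .
\label{half}
\end{align}

The remainder in (\ref{main}) is a real effect. In the second and third
generations take
\begin{equation}
X=\begin{pmatrix}X_0+y&yO\\ yO&X_0+y\end{pmatrix},\qquad X_0={\rm diag}(1,3),
\label{ex}
\end{equation}
with $O$ as in (\ref{O}), and leave the first generation unmixed with $X=1$. Let
$\tilde s_L$ and $\tilde b_R$ point along $(1,1)/\sqrt2$ in the left and right
blocks. Then $X\ge1$, and
\begin{equation}
\delta=\frac y2\Big[-\cos\theta+\frac{2\sin\theta}{1+2\tau}
+\frac{\cos\theta}{(1+2\tau)^2}\Big]+O(y^2).
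\end{equation}
To first order in $y$ the integrals $H_i=y^{-1}\int_0^1W_i\,\delta\,d\tau$ are
\begin{equation}
H_7=\tfrac49J_b,\qquad H_8=\tfrac32J_a+\tfrac16J_b,
\label{H}
\end{equation}
where, with $\ell=\ln3$,
\begin{align}
J_a&=\Big(\frac{15\ell}{32}-\frac{13}{24}\Big)\cos\theta
+\Big(\frac23-\frac{9\ell}{16}\Big)\sin\theta,\nonumber\\
J_b&=\Big(\frac5{24}-\frac{7\ell}{32}\Big)\cos\theta
+\Big(\frac{3\ell}{16}-\frac16\Big)\sin\theta .
\end{align}
For $1\ll\xi\ll m_{\tilde g}/m_b$ the first term of (\ref{Ci}) dominates and
$C_i\simeq-{\cal N}\xi H_i$. At $\tan\theta=\frac34$,
\begin{equation}
H_8-\frac{33}8H_7=\frac{77}{480}\ln3-\frac{29}{180}\approx0.01512,
\end{equation}
to be compared with $5/288\approx0.01736$. The best possible coefficient of
$N\xi$ in (\ref{main}) lies between these two numbers. We have not determined it
exactly.

\section{SUSY effects in $b\to sq'\bar q'$}

The coefficients must be evolved to the scale $m_b$. With leading logarithmic QCD
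running of the dipole operators \cite{BBL},
\begin{equation}
C_8(m_b)=\eta\,C_8,\qquad C_7(m_b)=\eta\,(\rho\,C_7+\sigma\,C_8),
\end{equation}
where
\begin{equation}
\rho=\Big[\frac{\alpha_s(m_{\tilde g})}{\alpha_s(m_t)}\Big]^{2/21}
\Big[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\Big]^{2/23},\qquad
\eta=\rho^7,\qquad\sigma=\tfrac83(1-\rho).
\end{equation}
We leave out the mixing of gluino-induced four-quark operators into the dipoles
\cite{BGHW}, which carries no factor $m_{\tilde g}/m_b$. From the identity
$(\rho+r\sigma)C_8(m_b)-rC_7(m_b)=\eta\rho\,(C_8-rC_7)$, the sum rule becomes
\begin{equation}
\Big|C_8(m_b)-\frac r{\rho+r\sigma}\,C_7(m_b)\Big|
\le\frac{\eta\rho}{\rho+r\sigma}\,\chi N\bar\xi .
\label{low}
\end{equation}
The coefficients are real, so the same bound applies separately to the real and
imaginary parts.

For a numerical illustration we take $m_{\tilde g}=2.2$~TeV, $|\lambda_t|=0.041$
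and $\alpha_s=0.082$, $0.108$ and $0.215$ at $m_{\tilde g}$, $m_t$ and $m_b$. Then
$N=0.157$, $\rho=0.9175$, $\eta=0.547$ and $\sigma=0.220$. For $x_0=1$,
\begin{equation}
|C_8(m_b)-2.26\,C_7(m_b)|\lesssim7.5\times10^{-4}\,\bar\xi ,
\label{num}
\end{equation}
and the right-hand side falls as $m_{\tilde g}^{-2}$, up to logarithms. We use
$\xi\le50$ as a benchmark. This corresponds to $|\mu|\approx m_{\tilde g}$ at the
largest values of $\tan\beta$ scanned in \cite{ACW}. The remainder is then $0.038$,
whereas (\ref{ceil}) alone would allow $|C_8(m_b)|\approx0.60$.

The bound is nearly attained even when the photon dipole vanishes. In the example
(\ref{ex}), $\rho H_7+\sigma H_8=0$ at $\tan\theta\approx0.686$, where
$H_8\approx0.0076$. At leading order in the example this gives $C_7(m_b)=0$ and
$|C_8(m_b)|\approx0.033$ for $\xi=50$. Since this grows linearly with $\xi$, no
inequality of the form $|C_8|\le{\rm const}\times|C_7|$ holds for general mixing.

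Radiative $B$ decays restrict the new physics part of ${\rm Re}\,C_7(m_b)$ to
$[-0.032,0.027]$ at two standard deviations \cite{PS}. This fit has $C_7$ as the
only free coefficient. In applying it we neglect the $O(\alpha_s)$ matrix element
of the gluon dipole, and we assume that the gluino amplitude is not cancelled by
other new particles. Then (\ref{num}) gives
\begin{equation}
-0.11\lesssim{\rm Re}\,C_8(m_b)\lesssim0.10
\label{range}
\end{equation}
for all flavour structures with $\xi\le50$. The weaker range $[-0.064,0.094]$ for
${\rm Im}\,C_7(m_b)$, which depends on a hadronic phase \cite{PS}, gives
$|{\rm Im}\,C_8(m_b)|\lesssim0.25$. If squarks as light as $m_{\tilde g}/\sqrt2$
are admitted, (\ref{half}) replaces $2.26$ by $1.88$ and the remainder by $0.094$,
so that $|{\rm Re}\,C_8(m_b)|\lesssim0.16$.

The value $C_8\approx-0.32$ required in \cite{Liz} for an explanation of the
$K^{*0}\bar K^{*0}$ deficit by this one coefficient is thus out of reach. It would
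need $\xi\gtrsim300$ for $x_0=1$, or $\xi\gtrsim140$ for $x_0=\frac12$. This
statement does not cover explanations which use $b\to d$ or $C_8'$.

The other gluino amplitudes have limits which do not grow with $\xi$. For $x_0=1$,
(\ref{elec}) gives $|f_1^{L,R}|\le0.029$ at the matching scale, about 0.6\% of the
SM form factor. The box amplitudes of \cite{ACW} are those which conserve flavour
and chirality along the $q'$ line. In the units of $f_1$, each of their
coefficients has modulus
\begin{equation}
|J|=N\,\Big|\int_0^\infty\!dw\,\frac{c_1w^2+c_2w}{(1+w)^2}
\Big(\frac1{w+X}\Big)_{sb}\Big(\frac1{w+X_{q'}}\Big)_{q'q'}\Big| ,
\end{equation}
where $X_{q'}$ is the scaled mass matrix of the partners of $q'$, and
$(|c_1|,|c_2|)$ is $(\frac76,\frac23)$, $(\frac13,\frac73)$ or
$(\frac29,\frac49)$. If $X,X_{q'}\ge1$, the off-diagonal element is at most
$1/[2(1+w)]$ and the diagonal one at most $1/(1+w)$. Hence
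\begin{equation}
|J|\le\frac N2\Big(\frac{|c_1|}3+\frac{|c_2|}6\Big)\le\frac N4\approx0.04 .
\end{equation}
Among the amplitudes considered in \cite{ACW}, only the magnetic one can exceed
$N/4$, whatever the flavour structure.

For the rate of the gluino penguin alone, the triangle inequality for
(\ref{norm}) gives
\begin{equation}
\|f\|\le\sqrt{I_1\big(|f_1^L|^2+|f_1^R|^2\big)}
+2\sqrt{I_2\big(|C_8|^2+|C_8'|^2\big)} .
\label{rate}
\end{equation}
Each term on the right is bounded by (\ref{elec}) or by (\ref{low}) and its primed
counterpart. Suppose, as is nearly true in the constrained model, that the
amplitudes of opposite chirality are negligible and that $C_8$ is real. Then
(\ref{range}) gives $\|f\|\lesssim0.45$. With the estimate (\ref{SM}),
\begin{equation}
\Gamma^{\rm Peng}(\tilde g)/\Gamma^{\rm Peng}({\rm SM})\lesssim2\% .
\end{equation}
This is the ratio which reached about 8\% for $b\to s$ in \cite{ACW}. Interference
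can be more important. The full penguin rate, divided by its SM value, lies
between $(1-\|f\|/\|f_{\rm SM}\|)^2$ and $(1+\|f\|/\|f_{\rm SM}\|)^2$, which still
leaves room for a change of about 30\%. New phases or a sizeable $C_8'$ allow
larger effects, to which (\ref{rate}) continues to apply.

\section{Discussion and conclusions}

We have shown that the gluino contributions to $b\to sg$ and $b\to s\gamma$ remain
correlated for an arbitrary squark mass matrix. The proportionality of the single
insertion approximation is replaced by the sum rule (\ref{rule}). For squarks no
lighter than the gluino, tuning the photon dipole to zero at the matching scale
lowers the limit on the gluon dipole by a factor of eight, and the example
(\ref{ex}) shows that the remainder is close to optimal.

The proof uses only the fact that $u$ and $v$ are unit vectors of opposite
chirality. It therefore survives the flavour rotations induced by chirally
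enhanced quark self energies \cite{CN}, provided that $\xi$ is formed from the
actual left--right block. The bound (\ref{key}) on the chirality-flipping term
applies equally to $s\to d$ transitions and to the electric and chromoelectric
dipole moments of down-type quarks, and it remains valid for $x_0>1$. The same
argument relates any two loop functions whose weights cross once.

The inequalities (\ref{elec}) and (\ref{rule}) are exact statements about the
one-loop gluino form factors. Their application to data is subject to higher order
corrections and to the assumptions stated above. In particular, chargino and
charged Higgs loops are not included, and a cancellation against them would permit
a larger gluino $C_7$ and with it a larger $C_8$. We have imposed neither $B_s$
mixing nor vacuum stability. These can only narrow the allowed region, and they
may exclude the large mixing of our example.

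Better measurements of $b\to s\gamma$, and especially of its phase and photon
polarisation, now translate directly into limits on gluino penguins in charmless
decays. A gluon dipole outside the band (\ref{low}) could not be due to gluino
loops alone, for any squark flavour structure within the assumed limits on the
masses and on $\xi$.

\end{document}
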